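\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\MX}{\mathcal{M}_{X(\mathbb{R}^n)}}
\newcommand{\supp}{\operatorname{supp}}

\title[Norm of a Fourier multiplier: a short proof]
{A short proof that the norm of a Fourier multiplier dominates its
$L^\infty$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 46E30}

\begin{document}

\begin{abstract}
Karlovich and Shargorodsky proved that if a Banach function space
$X(\Rn)$ has the weak doubling property, then every tempered distribution
$a$ that is a Fourier multiplier on $X(\Rn)$ is a bounded function and
$\|a\|_{L^\infty(\Rn)}\le\|a\|_{\MX}$. We give a short proof of this theorem
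in its full generality. We cut the convolution kernel off to a compact set
and apply the resulting operator to a function equal to one on a large ball.
On a slightly smaller ball the output is exactly constant, so one needs
neither Lebesgue points nor a separate treatment of regular symbols. The same
cut-off gives the estimate for all reflection-invariant Banach function
spaces, reflexive or not, which answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}
We write $C_0^\infty(\Rn)$ for the smooth compactly supported functions,
$S(\Rn)$ for the Schwartz space, and $\langle a,g\rangle$ for the value of a
tempered distribution $a\in S'(\Rn)$ at $g\in S(\Rn)$. Put
$e_\xi(x):=e^{ix\xi}$ for $x,\xi\in\Rn$. The Fourier transform is given on
$S(\Rn)$ and on $S'(\Rn)$ by
\[
(Fg)(\xi)=\widehat g(\xi):=\int_{\Rn}g(x)e^{-ix\xi}\,dx,
\qquad
\langle Fa,g\rangle:=\langle a,\widehat g\rangle .
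\]
A symbol $a\in S'(\Rn)$ has the kernel $\kappa:=F^{-1}a$, and $F^{-1}aFu$ is
the smooth function
\[
(\kappa*u)(x)=\langle\kappa,u(x-\cdot)\rangle,\qquad x\in\Rn,
\]
for every $u\in S(\Rn)$.

Our function spaces are those of \cite[Chap.~1, Definition~1.1]{BS88}. Let
$\rho$ assign a value in $[0,\infty]$ to each nonnegative measurable function
on $\Rn$. Assume that for all such functions $f,h,f_j$, all $c\ge0$, and all
sets $E$ of finite measure, with characteristic function $\chi_E$,
\begin{itemize}
\item[(A1)] $\rho(cf)=c\rho(f)$, $\rho(f+h)\le\rho(f)+\rho(h)$, and
$\rho(f)=0$ exactly when $f=0$ a.e.;
\item[(A2)] $\rho(h)\le\rho(f)$ if $h\le f$ a.e.;
\item[(A3)] $\rho(f_j)\uparrow\rho(f)$ if $f_j\uparrow f$ a.e.;
\item[(A4)] $\rho(\chi_E)<\infty$;
\item[(A5)] $\int_Ef(x)\,dx\le C_E\,\rho(f)$, where $C_E<\infty$ does not
depend on $f$.
\end{itemize}
The complex-valued measurable functions $f$ with
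$\|f\|_{X(\Rn)}:=\rho(|f|)<\infty$ then form a \emph{Banach function space}
$X(\Rn)$. It contains $C_0^\infty(\Rn)$ by (A2) and (A4). The set $\MX$ of
Fourier multipliers on $X(\Rn)$ consists of those $a\in S'(\Rn)$ for which
\[
\|a\|_{\MX}:=\sup\left\{
\frac{\|F^{-1}aFu\|_{X(\Rn)}}{\|u\|_{X(\Rn)}}\ :\
u\in S(\Rn)\cap X(\Rn),\ u\ne0\right\}
\]
is finite. Note that $a$ is not assumed to be a function.

For bounded symbols and Lebesgue spaces on $\mathbb{R}$ with Muckenhoupt
weights, the $L^\infty$ norm was estimated by a constant times the multiplier
norm in E.~Berkson and T.~A.~Gillespie's paper \cite[Theorem~2.3]{BG98}, which
credits the result to J.~Bourgain. A.~Karlovich \cite{K15} carried this over
to weighted Banach function spaces on which the Hilbert transform is bounded.
A.~Karlovich and E.~Shargorodsky \cite{KS19} then treated distributional
symbols in all dimensions and obtained the sharp constant, under the following
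mild hypothesis. Here $B(y,R)$ is the open ball with centre $y$ and radius $R$.

\begin{definition}[\cite{KS19}]\label{def:wd}
A Banach function space $X(\Rn)$ has the \emph{weak doubling property} if, for
some $\tau>1$,
\[
\liminf_{R\to\infty}\ \inf_{y\in\Rn}
\frac{\|\chi_{B(y,\tau R)}\|_{X(\Rn)}}{\|\chi_{B(y,R)}\|_{X(\Rn)}}<\infty .
\]
\end{definition}

Our aim is to give a simpler proof of their main theorem.

\begin{theorem}[{Main result; \cite[Theorem~1.3]{KS19}}]\label{th:main}
Suppose $n\ge1$ and a Banach function space $X(\Rn)$ has the weak doubling
property. Then every $a\in\MX$ belongs to $L^\infty(\Rn)$ and satisfies
\begin{equation}\label{eq:main}
\|a\|_{L^\infty(\Rn)}\le\|a\|_{\MX}.
\end{equation}
The constant $1$ in \eqref{eq:main} cannot be lowered.
\end{theorem}

The only earlier proof known to us is that of \cite{KS19}, and it has two
stages. Symbols in a weighted $L^1$ space are handled first, by means of a
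lemma on approximation at Lebesgue points and a lemma on the infimum of the
doubling constants. A general symbol is then mollified by functions
$\psi_\varepsilon\in C_0^\infty(\Rn)$, and the bound
$\|a*\psi_\varepsilon\|_{\MX}\le\|a\|_{\MX}$ is obtained through several
approximations by simple and by smooth functions.

We do not try to recover $a$ at a point. Instead, we estimate
$\langle a,g\rangle$ directly for test functions $g$ such that $\widehat g$,
rather than $g$, has compact support. Convolution with the compactly supported
kernel $\widehat g\kappa$ sends a function that equals $1$ on a ball to a
function that equals $\langle a,g\rangle$ on a slightly smaller ball, with no
error term. This removes the first stage altogether. The norm of this
convolution is read off from a pointwise identity, which removes the
approximations of the second stage. No result of \cite{KS19} is used.

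The individual devices have precedents. Lemma~\ref{le:cutoff} below is
classical for $L^p(\Rn)$ (cf.\ \cite{H73}), and it is the counterpart of the
bound for $a*\psi_\varepsilon$ in \cite[Subsection~4.2]{KS19}, which also
rests on averaging over modulations. Passing to compactly supported kernels in
order to find the symbol of a multiplier is the method of V.~Petkova
\cite{P07}, who works in spaces where translations are bounded. Enlarging a
set by the support of a kernel is familiar from transference \cite{CW77}.
Chaining concentric balls, and concluding by $L^1$--$L^\infty$ duality, both
occur in \cite[Lemma~3.1 and Subsection~4.2]{KS19}. Our contribution is the
choice of test functions and the exact identity
\eqref{eq:exact} that it produces.

Section~\ref{sec:auxiliary} recalls some textbook facts and proves the one
lemma that we need. Theorem~\ref{th:main} is proved in
Section~\ref{sec:proof}. In Section~\ref{sec:reflection}, which is not needed
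for that proof, the same lemma is used to answer the question that ends
\cite[Section~7]{KS19}. Section~\ref{sec:remarks} comments on the role of the
weak doubling property. References to parts of \cite{KS19} follow the
numbering of its arXiv version.

\section{Auxiliary results}\label{sec:auxiliary}
\subsection{Standard facts}
The associate norm of a measurable function $h$ is
\[
\|h\|_{X'(\Rn)}:=\sup\left\{\int_{\Rn}|f(x)h(x)|\,dx\ :\
\|f\|_{X(\Rn)}\le1\right\}.
\]
The Lorentz--Luxemburg theorem \cite[Chap.~1, Theorem~2.7]{BS88} says that for
every measurable $f$,
\begin{equation}\label{eq:LL}
\|f\|_{X(\Rn)}=\sup\left\{\int_{\Rn}|f(x)h(x)|\,dx\ :\
\|h\|_{X'(\Rn)}\le1\right\},
\end{equation}
where both sides are infinite if $f\notin X(\Rn)$.

The Fourier transform of a compactly supported distribution $\mu$ is the
smooth polynomially bounded function
$\widehat\mu(\xi)=\langle\mu,e_{-\xi}\rangle$
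\cite[Theorems~7.1.14 and~7.3.1]{H90}. In other words,
\begin{equation}\label{eq:compact}
\langle\mu,\widehat g\rangle
=\int_{\Rn}g(\xi)\langle\mu,e_{-\xi}\rangle\,d\xi
\quad\mbox{for all}\quad g\in S(\Rn).
\end{equation}

\subsection{Lemma on cutting off the kernel}
\begin{lemma}\label{le:cutoff}
Let $X(\Rn)$ be a Banach function space, $a\in\MX$, and $\kappa=F^{-1}a$. Then
for all $g\in S(\Rn)$ and $u\in C_0^\infty(\Rn)$,
\[
\|(\widehat g\kappa)*u\|_{X(\Rn)}
\le\|a\|_{\MX}\|g\|_{L^1(\Rn)}\|u\|_{X(\Rn)} .
\]
\end{lemma}
\begin{proof}
Fix $x\in\Rn$ and apply \eqref{eq:compact} to $\mu=u(x-\cdot)\kappa$. Since
$u(x-t)e^{-it\xi}=e^{-ix\xi}(e_\xi u)(x-t)$, this gives
\[
\big((\widehat g\kappa)*u\big)(x)
=\int_{\Rn}g(\xi)\,e^{-ix\xi}\big(\kappa*(e_\xi u)\big)(x)\,d\xi .
\]
The integrand is continuous in $(x,\xi)$, because $(e_\xi u)(x-\cdot)$ depends
continuously on $(x,\xi)$ as an element of $S(\Rn)$. Moreover,
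$\|\kappa*(e_\xi u)\|_{X(\Rn)}\le\|a\|_{\MX}\|u\|_{X(\Rn)}$, because
$|e_\xi u|=|u|$. So, if $\|h\|_{X'(\Rn)}\le1$, then Tonelli's theorem and
\eqref{eq:LL} yield
\begin{align*}
\int_{\Rn}\big|\big((\widehat g\kappa)*u\big)(x)h(x)\big|\,dx
&\le\int_{\Rn}|g(\xi)|
\int_{\Rn}\big|\big(\kappa*(e_\xi u)\big)(x)h(x)\big|\,dx\,d\xi\\
&\le\|g\|_{L^1(\Rn)}\|a\|_{\MX}\|u\|_{X(\Rn)} .
\end{align*}
Take the supremum over $h$ and use \eqref{eq:LL} once more.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Let $a\in\MX$ and $\kappa=F^{-1}a$. It is enough to show that
\begin{equation}\label{eq:goal}
|\langle a,g\rangle|\le\|a\|_{\MX}\|g\|_{L^1(\Rn)}
\quad\mbox{whenever}\quad g\in S(\Rn),\ \widehat g\in C_0^\infty(\Rn).
\end{equation}
Indeed, such functions $g$ are dense in $S(\Rn)$, since $C_0^\infty(\Rn)$ is
dense there and $F$ is a homeomorphism. Hence the inequality in
\eqref{eq:goal} extends to all $g\in S(\Rn)$, and the duality
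$(L^1(\Rn))^*=L^\infty(\Rn)$ gives $a\in L^\infty(\Rn)$ and \eqref{eq:main}.

Fix $g\in S(\Rn)$ with $\supp\widehat g\subset B(0,r)$, and put
$L:=\|a\|_{\MX}\|g\|_{L^1(\Rn)}$. Given $y\in\Rn$ and $R>0$, choose
$u\in C_0^\infty(\Rn)$ with
\[
\chi_{B(y,R+r)}\le u\le\chi_{B(y,R+2r)} .
\]
If $x\in B(y,R)$, then $u(x-\cdot)=1$ on the support of $\widehat g$.
Therefore
\begin{equation}\label{eq:exact}
\big((\widehat g\kappa)*u\big)(x)=\langle\kappa,\widehat g\rangle
=\langle a,g\rangle\quad\mbox{for all}\quad x\in B(y,R).
\end{equation}
By (A2) and Lemma~\ref{le:cutoff},
\begin{equation}\label{eq:step}
|\langle a,g\rangle|\,\|\chi_{B(y,R)}\|_{X(\Rn)}
\le\|(\widehat g\kappa)*u\|_{X(\Rn)}
\le L\,\|\chi_{B(y,R+2r)}\|_{X(\Rn)} .
\end{equation}
Since $R$ is arbitrary, we can iterate this and get, for every
$m\in\mathbb{N}$,
\[
|\langle a,g\rangle|^m\,\|\chi_{B(y,R)}\|_{X(\Rn)}
\le L^m\,\|\chi_{B(y,R+2mr)}\|_{X(\Rn)} .
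\]
The weak doubling property provides $\tau>1$ and $C<\infty$ such that
$\|\chi_{B(y,\tau R)}\|_{X(\Rn)}\le C\|\chi_{B(y,R)}\|_{X(\Rn)}$ for some
balls $B(y,R)$ of arbitrarily large radius. For each $m$, take such a ball
with $R+2mr\le\tau R$. As $0<\|\chi_{B(y,R)}\|_{X(\Rn)}<\infty$, we obtain
\[
|\langle a,g\rangle|^m\le CL^m\quad\mbox{for all}\quad m\in\mathbb{N}.
\]
Taking $m$-th roots and letting $m\to\infty$ proves \eqref{eq:goal}.

Finally, both sides of \eqref{eq:main} equal $1$ for $a\equiv1$, so the
constant cannot be lowered. Theorem~\ref{th:main} is proved.\qed

\section{Fourier multipliers on reflection-invariant spaces}
\label{sec:reflection}
A Banach function space is \emph{reflection-invariant} if the map
$f\mapsto f(-\,\cdot)$ preserves its norm. For such spaces, and without any
doubling hypothesis, \eqref{eq:main} is derived in \cite[Section~7]{KS19} by
interpolation. For distributional symbols, that argument requires $X(\Rn)$ to
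be reflexive, and it is asked there whether this requirement is needed. It is
not. Convolution with a compactly supported kernel can be iterated on
$C_0^\infty(\Rn)$, so one can replace interpolation by taking powers, in the
manner of M.~G.~Krein's and P.~D.~Lax's treatment of symmetrizable operators
(see \cite{L54}).

\begin{theorem}\label{th:reflection}
If $X(\Rn)$ is a reflection-invariant Banach function space, then every
$a\in\MX$ belongs to $L^\infty(\Rn)$ and satisfies \eqref{eq:main}.
\end{theorem}
\begin{proof}
Again it suffices to prove \eqref{eq:goal}. Let $\kappa$, $g$, and $L$ be as
in Section~\ref{sec:proof}. The distribution $\mu:=\widehat g\kappa$ has
compact support, and
$\widehat\mu(0)=\langle\kappa,\widehat g\rangle=\langle a,g\rangle$. Define a
map $V$ of $C_0^\infty(\Rn)$ into itself by
\[
(Vu)(x):=\overline{(\mu*u)(-x)} .
\]
Lemma~\ref{le:cutoff} and reflection invariance give
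$\|Vu\|_{X(\Rn)}\le L\|u\|_{X(\Rn)}$. Further,
$F(Vu)=\overline{\widehat\mu\,\widehat u}$, whence
$F(V^{2m}u)=|\widehat\mu|^{2m}\widehat u$ for $m\in\mathbb{N}$. Fix
$u\in C_0^\infty(\Rn)$ with $\widehat u(0)\ne0$, and note that
$\|u\|_{X'(\Rn)}<\infty$ by (A5). Parseval's formula and the definition of the
associate norm imply that
\[
\frac1{(2\pi)^n}\int_{\Rn}|\widehat\mu(\xi)|^{2m}|\widehat u(\xi)|^2\,d\xi
=\int_{\Rn}(V^{2m}u)(x)\overline{u(x)}\,dx
\le L^{2m}\|u\|_{X(\Rn)}\|u\|_{X'(\Rn)} .
\]
Suppose $|\widehat\mu(0)|>\lambda>L$. By continuity, $|\widehat\mu|>\lambda$
and $\widehat u\ne0$ near the origin, so the left-hand side is at least
$c\lambda^{2m}$ with $c>0$ independent of $m$. This is impossible for large
$m$. Hence $|\langle a,g\rangle|=|\widehat\mu(0)|\le L$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Inequality \eqref{eq:step} holds in every Banach function space. Consequently,
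the conclusion of Theorem~\ref{th:main} is valid as soon as
\begin{equation}\label{eq:folner}
\inf_{y\in\Rn,\ R>0}
\frac{\|\chi_{B(y,R+s)}\|_{X(\Rn)}}{\|\chi_{B(y,R)}\|_{X(\Rn)}}=1
\quad\mbox{for every}\quad s>0,
\end{equation}
a condition of F{\o}lner type. This also shows where the argument stops. For
the norm $\|e^xf(x)\|_{L^p(\mathbb{R})}$, the quotient in \eqref{eq:folner} is
at least $e^s$, because $B(y,R+s)$ contains $B(y+s,R)$. The corresponding
weighted Lebesgue space does have unbounded Fourier multipliers
\cite[Subsection~5.2]{KS19}.

\end{document}
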